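# Pisier's inequality on the biased cube without independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordin proved a dimension-free Pisier-type inequality, valid in every Banach space, for biased product measures on the discrete cube. We prove it for dependent measures, with the same independent random coefficients and the same dependence on the bias. For summable interactions we obtain a characterization: the inequality holds uniformly in the external field if and only if the scalar correlation matrices are uniformly bounded. In particular, it holds for the Ising model on $\mathbb Z^d$, uniformly in the volume and the field, exactly when $\beta<\beta_c$. It also holds for the hard-core model below the uniqueness threshold and for determinantal measures with bounded defining matrix.

## 1. Introduction

Let $\mu$ be a probability measure on $\{0,1\}^n$ with support $\Omega$, and let $X\sim\mu$. Write $x^i$ for $x$ with coordinate $i$ flipped. For $f$ with values in a Banach space $\mathcal V$, put
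$$q_i(x)=\frac{\mu(x^i)}{\mu(x)+\mu(x^i)},\qquad d_if(x)=f(x^i)-f(x).$$
Given $X$, let $\xi_i(t)$ be independent Bernoulli variables with means $tq_i$, where $q_i=q_i(X)$. Writing $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$, define
$$\mathcal G_p(f)=\int_0^1\Big\|\sum_{i=1}^n\frac{1-q_i}{1-tq_i}\,\big(\xi_i(t)-tq_i\big)\,d_if(X)\Big\|_p\,\frac{dt}{t}.$$
Let $K(\mu)$ be the least constant such that
$$\|f(X)-\mathbb Ef(X)\|_p\le K(\mu)\,\mathcal G_p(f)\tag{1}$$
for **every** Banach space $\mathcal V$, every $1\le p<\infty$ and every $f$.

### Previous results

Ivanisvili, van Handel and Volberg [1] proved $K(\mu)\le1$ for the uniform measure, which solved Enflo's problem. The main theorem of Gordin [2, Theorem 2.1] says that $K(\mu)\le1$ for the product measure with any bias $\alpha$. To match her notation, set $t=1-e^{-s}$ and note that
$$\delta_i(s)=-\frac{e^{-s}(\xi_i(t)-tq_i)}{2tq_i(1-tq_i)},\qquad D_if=-\tfrac12d_if,\qquad \alpha(1-\alpha)=q_i(1-q_i).$$
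Eskenazis [3] had obtained a related biased inequality.

Areshidze [4] recently lowered the ratio of the Enflo and Rademacher type $p$ constants to $p$, and Fang and Liu [5] proved this sharp. See [6] for influence-type refinements and [7] for sharp scalar $L^1$ constants. These inequalities concern product measures.

For dependent measures, spectral independence [8] and localization [9, 10] give scalar Poincaré and entropy inequalities. Chen, Chen and Zhang [11] prove scalar isoperimetric inequalities under Dobrushin-type conditions with bounded marginals, and for bounded-degree Ising models in the tree-uniqueness regime. I know of no previous version of (1) for interacting spin systems, even at high temperature.

### New results

For $H:\{0,1\}^n\to\mathbb R$ and $h\in\mathbb R^n$, let $\mu_h(x)\propto e^{H(x)+h\cdot x}$. Put $J_{ij}=\max_x|d_id_jH(x)|$ for $i\ne j$, put $J_{ii}=0$, and let
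$$\Delta(H)=\max_i\sum_jJ_{ij}.$$
Let $\eta(H)$ be the supremum over $h$ of the largest eigenvalue of the correlation matrix of $\mu_h$. Equivalently, it is the least $\eta$ such that
$$\operatorname{Cov}_{\mu_h}(X)\le\eta\,\operatorname{diag}(\operatorname{Var}_{\mu_h}X_i)\quad\text{for all }h.\tag{2}$$

**Theorem 1.** *If $\Delta(H)\le\Delta$ and $\eta(H)\le\eta$, then*
$$\tfrac12\sqrt{\eta(H)}\le\sup_{h\in\mathbb R^n}K(\mu_h)\le C(\Delta,\eta),$$
*where $C(\Delta,\eta)<\infty$ depends only on $\Delta$ and $\eta$.*

Neither $\Delta$ nor $\eta$ needs to be small, and the biases are arbitrary. The case $H=0$ is Gordin's theorem, with a universal constant in place of $1$. We do not optimize constants. The bound on $\Delta$ cannot simply be dropped: for $n=2$ and $H=b\mathbf 1_{\{x_1=x_2\}}$ we have $\eta(H)\le2$, but $f=x_1$ shows that $K(\mu_0)\to\infty$ as $b\to\infty$.

The second theorem allows hard constraints and non-summable interactions. Identify points of the cube with subsets of $[n]$, write $y+j=y\cup\{j\}$, and assume that $\Omega$ is closed under taking subsets. Call $j$ *available* at $y\in\Omega$ if $j\notin y$ and $y+j\in\Omega$. For available $j$ put
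$$\lambda_j(y)=\mu(y+j)/\mu(y),\qquad \nabla_jf(y)=f(y+j)-f(y).$$
Set both to zero otherwise. For $r\in[0,1]$ and $y\in\Omega$, define the probability measure
$$\mu_{r,y}(x)=Z_r(y)^{-1}\mu(x)\,r^{|x\setminus y|}\,\mathbf 1_{\{x\supseteq y\}}\qquad(0^0=1),$$
with expectation $\mathbb E_{r,y}$.

**Theorem 2.** *Let $L\ge1$. Suppose that for all $r\in(0,1]$, all $y\in\Omega$ and all $j$ available at $y$:*

- **(A1)** $\lambda_j(x)\le L\,\mathbb E_{r,y}\lambda_j$ *whenever* $y\subseteq x\in\Omega$;
- **(A2)** $\sum_i|\nabla_j\lambda_i(y)|\le L$;
- **(A3)** $\sum_{i\ne j}\big|\mathbb E_{r,y}[X_i\mid X_j=1]-\mathbb E_{r,y}X_i\big|\le L$.

*Then $K(\mu)\le C(L)$.*

Conditions (A1) and (A3) are forms of the marginal stability and total influence bounds used in the scalar theory [9].

**Corollary 3.** *$K(\mu)$ is bounded independently of $n$ in the following cases.*

(a) *The nearest-neighbour ferromagnetic Ising model on finite subsets of $\mathbb Z^d$, $d\ge2$, at any fixed $\beta<\beta_c$, uniformly over external fields and boundary conditions. For $\beta\ge\beta_c$ there is no such bound.*

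(b) *The hard-core model with fugacity $z\le(1-\delta)z_c(d)$ on graphs of maximum degree at most $d$, where $d\ge3$ and $z_c(d)=(d-1)^{d-1}/(d-2)^d$. The bound depends only on $\delta>0$.*

(c) *Determinantal measures $\mu(x)\propto\det(Q_{ij})_{i,j\in x}$ with $Q$ real symmetric and $0\le Q\le bI$. The bound depends only on $b$.*

Gordin's Poincaré inequality and distortion bound therefore extend to all these measures.

**Corollary 4.** *If $\mathcal V$ has Rademacher type $p\in[1,2]$ with constant $T_p$, then*
$$\|f(X)-\mathbb Ef(X)\|_p\le6K(\mu)T_p\Big(\sum_i\mathbb E\big[q_i(1-q_i)\|d_if(X)\|^p\big]\Big)^{1/p}.$$
*Every embedding of $\Omega$, with the Hamming metric, into $\mathcal V$ has $\mu$-average distortion at least $(\sum_i\operatorname{Var}X_i)^{1-1/p}/(6K(\mu)T_p)$.*

### Method

The proofs in [1, 2] use the product formula for the heat kernel. We use instead the negative-fields localization of Chen and Eldan [10], which underlies the field dynamics of [9]. We transport gradients along this process by a random matrix, in analogy with Gaussian arguments such as [12]. The resulting coefficients are dependent, and the main work is to dominate them in convex order by independent ones without losing in the bias.

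## 2. Convex comparison

Write $Z\preceq Z'$ if $\mathbb E\Phi(Z)\le\mathbb E\Phi(Z')$ for all convex $\Phi$. By approximation, it suffices to test smooth convex $\Phi$ with bounded first and second derivatives. The order is preserved by linear maps and tensorizes over independent coordinates. If $Z$ is centered and $0\le c\le1$, then $cZ\preceq Z$.

We use the following symmetric variables.

- $\varepsilon(a)$ equals $\pm1$ with probability $a/2$ each, and $0$ otherwise.
- $\gamma(a)$ satisfies $\mathbb P(|\gamma(a)|>u)=ae^{-u}$ for $u\ge0$.
- $\Pi(a)$ is the difference of two independent Poisson variables of mean $a$.
- $G$ is standard Gaussian.

A vector parameter denotes a vector with independent coordinates. For $c\in\mathbb R^n$, $v\in\mathcal V^n$ and $a\in[0,1]^n$, write $c\cdot v=\sum_ic_iv_i$ and
$$\mathcal N_a(v)=\int_0^1\|\varepsilon(ta)\cdot v\|_p\,\frac{dt}t .$$

**Lemma 5.** *Let $b\ge1$, and let $a\in[0,1]$ in* (i) *and* (ii).

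(i) *If $Z$ is centered, $|Z|\le b$ and $\mathbb E|Z|\le ba$, then $Z\preceq b\,\varepsilon(a)$.*

(ii) *If $0\le\ell\le ba$, then $\Pi(\ell)\preceq C(b)\gamma(a)$ and $\ell G\preceq C(b)\gamma(a)$.*

(iii) *For $a\in[0,1]^n$ we have $\|\gamma(a)\cdot v\|_p\le\mathcal N_a(v)$ and $a_i\|v_i\|\le\mathcal N_a(v)$.*

*Proof.* (i) Assume $\Phi(0)=0$. Then $b\Phi(Z)\le Z_+\Phi(b)+Z_-\Phi(-b)$. Now use $\mathbb EZ_+=\mathbb EZ_-\le ba/2$ and $\Phi(b)+\Phi(-b)\ge0$.

(ii) Suppose $Z,Z'$ are symmetric and $\mathbb P(|Z|>u)\le c\,\mathbb P(|Z'|>u)$ for all $u\ge0$, where $c\ge1$. For even convex $\Phi$ with $\Phi(0)=0$,
$$\mathbb E\Phi(Z)\le c\,\mathbb E\Phi(Z')\le\mathbb E\Phi(cZ').$$
Hence $Z\preceq cZ'$. If $N$ is Poisson of mean $2\ell$, then
$$\mathbb P(|\Pi(\ell)|>u)\le e^{-u}\,\mathbb E[e^N\mathbf 1_{\{N\ge1\}}]\le e^{-u}(e^{2e\ell}-1)\le C(b)\,ae^{-u}.$$
This gives the first claim. For the second, let $\xi$ be an independent Bernoulli variable of mean $a$. Jensen's inequality gives $\ell G\preceq baG\preceq b\xi G$, and $\mathbb P(|\xi G|>u)\le4ae^{-u}$.

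(iii) Realize $\varepsilon_i(ta_i)=\sigma_i\mathbf 1_{\{U_i\le ta_i\}}$ with independent signs $\sigma_i$ and uniform variables $U_i$. Then
$$\int_0^1\varepsilon_i(ta_i)\,\frac{dt}t=\sigma_i\log_+(a_i/U_i)$$
has the law of $\gamma(a_i)$, and Minkowski's inequality gives the first claim. The second follows from $\|\varepsilon(ta)\cdot v\|_p\ge ta_i\|v_i\|$. ∎

We will use two consequences of (i) without comment. Multiplying the $v_i$ by numbers in $[0,b]$ increases $\|\varepsilon(ta)\cdot v\|_p$ by at most a factor $b$. The same is true if we replace $a$ by $a'$, provided $a'_i\le ba_i$ whenever $v_i\ne0$.

The next lemma uses the generator comparison method for convex order; compare [13].

**Lemma 6.** *Consider $n$ counting processes on $[0,r]$, started at zero, with bounded predictable intensities $\ell_j(t)$. Suppose each jumps at most once and no two jump together. Let $M$ be the vector of compensated processes. Let $a\in\mathbb R_+^n$ and $b>0$ be deterministic.*

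(i) *If a predictable matrix $c(t)$ satisfies $\sum_i|c_{ij}|\le b$ for all $j$ and $\sum_j|c_{ij}|\ell_j\le ba_i$ for all $i$, then $\int_0^rc\,dM\preceq b\,\Pi(ra)$.*

(ii) *If $\ell_i\le a_i$ for all $i$, then $M(r)\preceq(\zeta_i(ra_i))_i$. Here $\zeta_i(t)=\mathbf 1_{\{\tau_i\le t\}}-\min(\tau_i,t)$, with independent standard exponential variables $\tau_i$.*

*Proof.* (i) Put $U(z,t)=\mathbb E\Phi(z+b\Pi(ta))$ and
$$\psi(w)=U(z+w,t)-U(z,t)-w\cdot\nabla_zU(z,t).$$
The function $\psi$ is convex and nonnegative, and $\psi(0)=0$. Therefore
$$\sum_j\ell_j\psi(c_{\cdot j})\le\sum_{i,j}\ell_j\frac{|c_{ij}|}{b}\big[\psi(be_i)+\psi(-be_i)\big]\le\sum_ia_i\big[\psi(be_i)+\psi(-be_i)\big]=\partial_tU.$$
So $U(\int_0^tc\,dM,\,r-t)$ is a supermartingale. Compare its expectations at $t=0$ and $t=r$.

(ii) For $A\subseteq[n]$ and $\mathbf t\in\mathbb R_+^n$, put $U_A(z,\mathbf t)=\mathbb E\Phi(z+\sum_{i\in A}\zeta_i(t_i)e_i)$. For $i\in A$, the memoryless property gives
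$$\partial_{t_i}U_A(z,\mathbf t)=U_{A\setminus\{i\}}(z+e_i,\mathbf t)-U_A(z,\mathbf t)-\partial_{z_i}U_A(z,\mathbf t).$$
This derivative is nonnegative, because $\zeta_i$ is a martingale and $\Phi$ is convex. Let $A_t$ be the set of processes that have not jumped by time $t$. Then $U_{A_t}(M(t),(r-t)a)$ has drift $\sum_{i\in A_t}(\ell_i-a_i)\partial_{t_i}U_{A_t}\le0$. Conclude as before. ∎

For Theorem 1 we also need the convex-order form of Talagrand's subgaussian comparison theorem; see van Handel [14, Theorem 1.1].

**Subgaussian comparison.** *There is a universal constant $c$ such that $Z\preceq cG$ for every centered random vector $Z$ in $\mathbb R^n$ satisfying $\mathbb Ee^{u\cdot Z}\le e^{|u|^2/2}$ for all $u$.*

## 3. Localization and a gradient formula

Let $\Omega$ be closed under subsets. For any function $f$, write $f^r(y)=\mathbb E_{r,y}f$. In particular, $\lambda_j^r(y)=Z_r(y+j)/Z_r(y)>0$ if $j$ is available at $y$, and $\lambda_j^r(y)=0$ otherwise. For available $j$, the substitution $x\mapsto x+j$ gives
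$$\mathbb E_{r,y}[\lambda_j(X)f(X+j)]=\lambda_j^r(y)f^r(y+j),\qquad \mathbb E_{r,y}[X_jf(X)]=r\lambda_j^r(y)f^r(y+j).\tag{3}$$
Consequently,
$$m^r(y):=\mathbb E_{r,y}X=y+r\lambda^r(y),\qquad \operatorname{Cov}_{r,y}(f,X_j)=r\lambda^r_j(y)\nabla_jf^r(y).\tag{4}$$

Define
$$B^r_{ij}(y)=\nabla_j\lambda_i^r(y),\qquad k(r)=\max_{y,j}\sum_i|B^r_{ij}(y)|.$$
The function $k$ is continuous. The rows and columns of $B^r(y)$ at unavailable sites vanish, and $B^r_{jj}=-\lambda_j^r$. By (4),
$$\operatorname{Cov}_{r,y}(X)=r(I+rB^r)\operatorname{diag}(\lambda^r).\tag{5}$$
Hence $B^r_{ij}\lambda^r_j=B^r_{ji}\lambda^r_i$. Taking absolute values entrywise, we get
$$|B^r|\lambda^r\le k(r)\lambda^r.\tag{6}$$
Averaging (A1), and using continuity at $r=0$, gives
$$\lambda^s(y')\le L\lambda^r(y)\qquad(y\subseteq y'\in\Omega,\ \ r,s\in[0,1]).\tag{7}$$

**The process started at $(r,y)$.** Sample $X\sim\mu_{r,y}$ and give the points of $X\setminus y$ independent uniform labels in $[0,r]$. Let $Y_s$ consist of $y$ and the points with label at least $s$. We let $s$ run *downward*, so the process goes from $Y_r=y$ to $Y_0=X$. Martingales and drifts refer to this direction of time.

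By Bayes' rule, given the history down to $s$, the law of $X$ is $\mu_{s,Y_s}$. Each hidden point is revealed at rate $1/s$. By (4), $Y$ is therefore a Markov process which adds $j$ at rate $\lambda_j^s(Y_s)$. Every process $f^s(Y_s)$ is a martingale.

Write $\Lambda_s=\operatorname{diag}\lambda^s(Y_s)$ and $B_s=B^s(Y_s)$. Diagonal matrices are inverted on their nonzero entries only. Define
$$D=\Lambda_r^{-1}\Lambda_0,\qquad R=\sum_{l\ge1}\int_{r>s_1>\dots>s_l>0}\Lambda_r^{-1}B_{s_1}\cdots B_{s_l}\Lambda_0\,ds_1\cdots ds_l.\tag{8}$$

**Lemma 7.** *For the process started at $(r,y)$,*
$$\nabla f^r(y)=\mathbb E\big[(D+R)\nabla f(X)\big].\tag{9}$$
*Suppose* (A1) *holds and $k\le\kappa$ on $[0,r]$. Then, with $\rho=L(e^{L\kappa r}-1)$, almost surely*
$$0\le D_{ii}\le L,\qquad\sum_j|R_{ij}|\le\rho,\qquad\sum_i\lambda_i^r(y)|R_{ij}|\le\rho\,\lambda_j(X).\tag{10}$$

*Proof.* Put $u_s=\Lambda_s\nabla f^s(Y_s)$. By (3),
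$$(u_s)_i=\mathbb E_{s,Y_s}[\lambda_i(X)f(X+i)]-\lambda_i^s(Y_s)f^s(Y_s).$$
The first term is a martingale. The second is a product of two martingales, so its drift is
$$\sum_j\lambda_j^s\,(\nabla_j\lambda_i^s)\,(\nabla_jf^s)=(B_su_s)_i.$$
Thus $u_s$ has drift $-B_su_s$. Let $\Gamma_s=I+\int_s^r\Gamma_{s'}B_{s'}\,ds'$. Then $\Gamma_su_s$ is a bounded martingale, so $u_r=\mathbb E[\Gamma_0u_0]$. Iterating the equation for $\Gamma$ and multiplying by $\Lambda_r^{-1}$ gives (9).

The bound on $D$ follows from (7). Applying (7) and (6) alternately, starting from the right, gives
$$|B_{s_1}|\cdots|B_{s_l}|\,\lambda(X)\le L^{l+1}\kappa^l\lambda^r(y).$$
The simplex in (8) has volume $r^l/l!$, which proves the second bound. The third holds because the column sums of $|B_{s_1}|\cdots|B_{s_l}|$ are at most $\kappa^l$. ∎

**Lemma 8.** *Under* (A1) *and* (A2), *we have $k\le3L^2$ on $[0,r_0]$, where $r_0=1/(3L^3)$.*

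*Proof.* Condition (A2) says that $k(0)\le L$. Suppose $k\le3L^2$ on $[0,r]$ for some $r\le r_0$. Apply Lemma 7 to the function $f=\lambda$ with values in $\ell_1^n$. This gives
$$k(r)\le(L+\rho)L=L^2e^{3L^3r}\le eL^2<3L^2.$$
The claim follows by continuity. ∎

Let $W=X'-m^r(y)$, where $X'\sim\mu_{r,y}$ is independent of the process, and put
$$I_f(r,y)=\|W\cdot\nabla f^r(y)\|_p.$$
By (9) and Jensen's inequality,
$$I_f(r,y)\le\big\|\big((D+R)^{\mathsf T}W\big)\cdot\nabla f(X)\big\|_p.\tag{11}$$

**Lemma 9.** *For the process started at $(r,y)$,*
$$\|f(X)-f^r(y)\|_p\le\int_0^r\|I_f(s,Y_s)\|_p\,\frac{ds}s.$$

*Proof.* For scalar $g$, the product formula for martingales gives
$$\operatorname{Cov}_{r,y}(g,f)=\int_0^r\mathbb E\sum_j\big(\lambda_j^s\,\nabla_jg^s\,\nabla_jf^s\big)(Y_s)\,ds.\tag{12}$$
By (4), the integrand equals $s^{-1}\mathbb E[g(X)\,(X-m^s(Y_s))\cdot\nabla f^s(Y_s)]$. Taking $g$ to be the indicator of a point yields
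$$f(X)-f^r(y)=\int_0^r\mathbb E\big[(X-m^s(Y_s))\cdot\nabla f^s(Y_s)\,\big|\,X\big]\,\frac{ds}s.$$
Apply Minkowski's and Jensen's inequalities, and then condition on $Y_s$. ∎

## 4. Proof of Theorem 2

**Proposition 10.** *Assume* (A1), *and suppose $k\le\kappa$ on $[0,r]$, where $0<r\le1$. With $X\sim\mu_{r,y}$ and $C=C(L,\kappa)$,*
$$I_f(r,y)\le C\,\|\varepsilon(rq(X))\cdot\nabla f(X)\|_p+Cr\,\|\mathcal N_{q(X)}(\nabla f(X))\|_p.$$

*Proof.* Since $\lambda_i\le k(0)\le\kappa$, we have $\lambda_i\le(1+\kappa)q_i$. In (11), condition on the process, so that $X=x$, $D$ and $R$ are fixed.

Generate $W$ by an independent copy $Y'$ of the process. Let $M$ be its vector of compensated jump processes, with terminal value $M_*$. Its intensities are $\ell=\lambda^s(Y'_s)$, and we write $B'=B^s(Y'_s)$, both evaluated just before time $s$ is reached. When $j$ is added, the martingale $m^s(Y'_s)$ jumps by $(I+sB')e_j$. Thus $W=\int(I+sB')\,dM$, and
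$$(D+R)^{\mathsf T}W=DM_*+\int c\,dM,\qquad c=sDB'+R^{\mathsf T}(I+sB').$$

*The first term.* By (7), $\ell\le L\lambda^r(y)$. Lemma 6(ii) shows that $DM_*$ is dominated by the vector of independent centered variables
$$Z_i=D_{ii}\,\zeta_i(Lr\lambda_i^r(y)).$$
We have $|\zeta_i(t)|\le\max(1,t)$ and $\mathbb E|\zeta_i(t)|\le2t$. Also $r\lambda_i^r(y)\le1$ by (4). Hence
$$|Z_i|\le L^2,\qquad \mathbb E|Z_i|\le2Lr\lambda_i(x)\le Crq_i(x).$$
By Lemma 5(i), $DM_*\preceq C\varepsilon(rq(x))$.

*The second term.* Put $b=rL\kappa+L\rho(1+\kappa)$, so that $b\le Cr$. By (10), the column sums of $|c|$ are at most $rL\kappa+\rho(1+\kappa)\le b$. By (6), (7) and (10),
$$|c|\ell\le r\kappa D\ell+(1+\kappa)|R|^{\mathsf T}\ell\le b\,\lambda(x).$$
Lemmas 6(i) and 5(ii) give
$$\int c\,dM\preceq b\,\Pi(r\lambda(x))\preceq Cr\,\gamma(q(x)).$$

Apply both comparisons to the convex function $w\mapsto\|w\cdot\nabla f(x)\|^p$. Lemma 5(iii), the triangle inequality and integration over the conditioning finish the proof. ∎

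Now let $X\sim\mu$, and define
$$\mathcal S_p(f)=\int_0^1\|\varepsilon(tq(X))\cdot\nabla f(X)\|_p\,\frac{dt}t.$$
Under (A2),
$$\|\mathcal N_{q(X)}(\nabla f(X))\|_p\le\mathcal S_p(f)\le2(1+L)^2\,\mathcal G_p(f).\tag{13}$$
The first inequality is Minkowski's.

For the second, condition on $X$. At an available site $\lambda_i\le L$, so $1-q_i\ge1/(1+L)$. If $\xi_i'$ is an independent copy of $\xi_i=\xi_i(t)$, then $\xi_i-\xi_i'$ has the law of $\varepsilon(2tq_i(1-tq_i))$. By Lemma 5(i),
$$\varepsilon(tq_i)\preceq(1+L)(\xi_i-\xi_i').$$
Replacing the variables $\xi_i-\xi_i'$ by $\xi_i-tq_i$ costs a factor $2$ in norm. Inserting the weights $(1-q_i)/(1-tq_i)\ge1/(1+L)$ costs a factor $1+L$. Finally, adding the independent centered terms at unavailable sites can only increase the norm. This proves (13).

*Proof of Theorem 2.* Lemma 8 bounds $k$ on $[0,r_0]$. By (3) and (4), the sum in (A3) equals $r\sum_{i\ne j}|B^r_{ij}(y)|$. Also $r|B^r_{jj}|\le1$. So $k(r)\le(L+1)/r_0$ for $r\ge r_0$, and Proposition 10 applies for every $r$ with a constant depending only on $L$.

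Start the process at $(1,\varnothing)$, so that $X\sim\mu$. Lemma 9, Proposition 10 applied conditionally on $Y_s$, and (13) give
$$\|f(X)-\mathbb Ef(X)\|_p\le C\,\mathcal S_p(f)\le C'\,\mathcal G_p(f).\qquad∎$$

## 5. Proof of Theorem 1

**Lower bound.** Given $X$, the coefficients in $\mathcal G_2$ are independent and centered, with variances at most $tq_i(1-q_i)$. Moreover,
$$\mathbb E[q_i(1-q_i)]=\mathbb E\operatorname{Var}(X_i\mid X_j,\ j\ne i)\le\operatorname{Var}X_i.\tag{14}$$
For scalar $f(x)=c\cdot x$, it follows that $\mathcal G_2(f)^2\le4\sum_ic_i^2\operatorname{Var}X_i$. Thus (1) gives $\eta(H)\le4\sup_hK(\mu_h)^2$.

**Upper bound.** Fix $\mu=\mu_h$. Below, $C$ depends only on $\Delta$ and $\eta$, and matrix norms are Euclidean operator norms. Hypothesis (2) bounds eigenvalues, whereas Proposition 10 needs absolute column sums. We therefore use that proposition only for $r\le r_0$ and argue differently for larger $r$.

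**Step 1: orientation.** Let $o_i(x)$ be the conditional odds of $X_i=1$ given the other coordinates. Then $\max_xo_i\le e^\Delta\min_xo_i$. Flipping coordinates preserves $K$, $\Delta(H)$ and $\eta(H)$. We may therefore assume that $a_i:=\min_xo_i(x)\in(0,1]$ for every $i$.

We have $\lambda_i(x)=o_i(x)\mathbf 1_{\{i\notin x\}}$. Hence
$$\lambda_i\le e^\Delta a_i,\qquad|\nabla_j\lambda_i|\le e^\Delta a_i(J+I)_{ij},\qquad\lambda_i^r(y)=\mathbb E_{r,y}\frac{o_i}{1+ro_i}\ge\frac{a_i}2\quad(i\notin y).\tag{15}$$
So (A1) and (A2) hold with $L=2e^\Delta(1+\Delta)$.

For $i\notin x$ we have $a_i/2\le q_i(x)\le e^\Delta a_i$, while $\nabla_if(x)=0$ for $i\in x$. We may thus replace $q(X)$ by $a$ in Proposition 10 and (13), at the cost of a constant. With Lemma 8, this gives
$$I_f(r,y)\le C\|\varepsilon(ra)\cdot\nabla f(X)\|_p+Cr\|\mathcal N_a(\nabla f(X))\|_p\qquad(r\le r_0),\tag{16}$$
where $X\sim\mu_{r,y}$.

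For $r>0$, the measure $\mu_{r,y}$ and all its exponential tilts are limits of measures $\mu_{h'}$. They therefore satisfy (2).

**Step 2: a scalar Poincaré inequality.** Fix $(r,y)$ and write $\Lambda=\operatorname{diag}\lambda^r(y)$. The matrix $\widetilde B=\Lambda^{-1/2}B^r(y)\Lambda^{1/2}$ is symmetric and has the same spectrum as $B^r(y)$. Hence $\|\widetilde B\|\le k(r)$.

By (2), (5) and $\operatorname{Var}_{r,y}X_i\le r\lambda_i^r(y)$, we also have $0\le I+r\widetilde B\le\eta I$. Since $\eta\ge1$, this gives $\|\widetilde B\|\le\eta/r$. Using the first bound for $r\le r_0$ and the second for $r\ge r_0$, we get $\|\widetilde B\|\le C$ for all $(r,y)$.

Substitute $B_s=\Lambda_s^{1/2}\widetilde B_s\Lambda_s^{-1/2}$ in (8). By (7), $\|\Lambda_s^{-1/2}\Lambda_{s'}^{1/2}\|\le\sqrt L$ for $s'\le s$. Therefore
$$\|\Lambda_r^{1/2}(D+R)\Lambda_0^{-1/2}\|\le\sum_{l\ge0}\frac{L^{(l+1)/2}C^l}{l!}\le C'.$$
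For scalar $g$, formula (9) and the bound $\lambda_j\le e^\Delta$ now give
$$\sum_j\lambda_j^r(y)\,|\nabla_jg^r(y)|^2\le C\,\mathbb E_{r,y}|\nabla g|^2.$$
Applying this at $(s,Y_s)$ in (12) yields
$$\operatorname{Var}_{r,y}g\le C\,\mathbb E_{r,y}|\nabla g|^2.\tag{17}$$

**Step 3: extracting a full factor of the bias from $R$.** We claim that $T=\Lambda^{-1}B^r(y)$ satisfies $\|T\|\le C$.

For $i\notin y$, let $\varphi_i(x)=\lambda_i(x)/\lambda_i^r(y)$. This function has mean $1$ under $\mu_{r,y}$ and takes values in $[0,L]$. By (3), for $i,j\notin y$,
$$T_{ij}=\mathbb E_{r,y}[\varphi_j(X)\varphi_i(X+j)]-1=\operatorname{Cov}_{r,y}(\varphi_i,\varphi_j)+\mathbb E_{r,y}[\varphi_j\nabla_j\varphi_i].$$
By (15), $|\nabla_j\varphi_i|\le2e^\Delta(J+I)_{ij}$. Since $J$ is symmetric with row sums at most $\Delta$, the matrix $(\nabla_j\varphi_i(x))_{ij}$ has norm at most $L$ for every $x$. So the second matrix on the right has norm at most $L^2$. The first has norm at most $CL^2$, by (17) applied to $g=\sum_ic_i\varphi_i$. This proves the claim.

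Now substitute $B_s=\Lambda_sT_s$ in (8). Since $\|\Lambda_r^{-1}\Lambda_{s_1}\|\le L$ and $\|\Lambda_s\|\le e^\Delta$, we obtain, almost surely,
$$R=\widehat R\,\Lambda_0\quad\text{with}\quad\|\widehat R\|\le C.$$

The Hessian of $u\mapsto\log\mathbb Ee^{u\cdot W}$ is the covariance matrix of a tilt of $\mu_{r,y}$, so it is at most $\eta I/4$. Thus, conditionally on the process,
$$\mathbb Ee^{u\cdot\widehat R^{\mathsf T}W}\le e^{C|u|^2}\quad\text{for all }u.$$
Subgaussian comparison, (15) and Lemma 5(ii) give, under the same conditioning,
$$R^{\mathsf T}W=\Lambda_0\widehat R^{\mathsf T}W\preceq C\Lambda_0G\preceq C'\gamma(a).\tag{18}$$

**Step 4: linear functions.** Fix $\mathcal V$ and $p$. Let $\theta(r)$ be the least constant such that
$$\|(X-m^r(y))\cdot v\|_{L^p(\mu_{r,y})}\le\theta(r)\,\mathcal N_a(v)\qquad\text{for all }y\text{ and all }v\in\mathcal V^n.$$
The function $\theta$ is a supremum of continuous functions, hence measurable. It is bounded by $\sum_i1/a_i$, by Lemma 5(iii).

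Use $(DW)\cdot v=W\cdot(Dv)$ and $0\le D_{ii}\le L$ in (11). Together with (18) and Lemma 5(iii), this gives, for every $f$, $r$ and $y$,
$$I_f(r,y)\le C\,(1+\theta(r))\,\|\mathcal N_a(\nabla f(X))\|_{L^p(\mu_{r,y})}.\tag{19}$$

Take $f(x)=x\cdot v$, so that $\nabla_if(x)=\mathbf 1_{\{i\notin x\}}v_i$. Apply Lemma 9 from any starting point $(r,y)$ with $r\ge r_0$. By (16), the integral over $(0,r_0]$ is at most $C\mathcal N_a(v)$. Using (19) on $[r_0,r]$, we get
$$\theta(r)\le C+C\int_{r_0}^r(1+\theta(s))\,\frac{ds}s.$$
Since $r_0$ depends only on $\Delta$, Gronwall's inequality gives $\theta\le C$ on $[r_0,1]$.

**Step 5: conclusion.** For arbitrary $f$, apply Lemma 9 from $(1,\varnothing)$. Use (16) for $s\le r_0$. For $s\ge r_0$, use (19) with $\theta\le C$. By (13),
$$\|f(X)-\mathbb Ef(X)\|_p\le C\,\mathcal S_p(f)\le C'\,\mathcal G_p(f).$$
No constant depends on $n$, $h$, $p$ or $\mathcal V$. ∎

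## 6. Proofs of the corollaries

**Corollary 3(a).** Put $\sigma=2x-1$ and $H=\beta\sum_{i\sim j}\sigma_i\sigma_j$, summing over edges. Then $\Delta(H)\le8d\beta$, and boundary conditions are absorbed into $h$.

Ding, Song and Sun [15, Theorem 1.1] proved that in a ferromagnet the influence of a boundary condition on a spin is largest at zero field. Take the boundary to be the single site $j$. Together with the FKG inequality, this gives
$$0\le\frac{\operatorname{Cov}_{\mu_h}(X_i,X_j)}{\operatorname{Var}_{\mu_h}X_j}=\mu_h(X_i=1\mid X_j=1)-\mu_h(X_i=1\mid X_j=0)\le\mathbb E_{\mu_0}\sigma_i\sigma_j.$$
This matrix is similar to the correlation matrix. Hence, by Griffiths' inequality,
$$\eta(H)\le\max_j\sum_i\mathbb E_{\mu_0}\sigma_i\sigma_j\le\chi(\beta),$$
where $\chi(\beta)$ is the sum of the free infinite-volume two-point function. It is known that $\chi(\beta)<\infty$ exactly when $\beta<\beta_c$ [16, 17]. Theorem 1 gives the upper bound.

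Conversely, testing (2) on the constant vector at $h=0$ gives $\eta(H)\ge n^{-1}\sum_{i,j}\mathbb E_{\mu_0}\sigma_i\sigma_j$. Along growing boxes this tends to $\chi(\beta)$. The lower bound in Theorem 1 therefore excludes $\beta\ge\beta_c$.

**Corollary 3(b).** Here $\mu(x)\propto z^{|x|}$ on independent sets, $\lambda_i=z$ at available sites, and $(d+1)z\le16$. Adding a vertex changes at most $d+1$ of the $\lambda_i$, which gives (A2).

Under $\mu_{r,y}$, each vertex outside $y$ is vacant with conditional probability at least $1/(1+z)$, whatever the other vertices are. So for available $j$,
$$\lambda_j^r(y)\ge z(1+z)^{-(d+1)}\ge e^{-16}z,$$
which gives (A1).

Finally, $X\setminus y$ is a hard-core configuration with fugacity $rz$ on an induced subgraph. For all graphs of maximum degree at most $d$ and fugacity at most $(1-\delta)z_c(d)$, Chen, Liu and Vigoda [18] proved
$$\sum_{i\ne j}\big|\mathbb P(X_i=1\mid X_j=1)-\mathbb P(X_i=1\mid X_j=0)\big|\le C/\delta.$$
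This implies (A3), so Theorem 2 applies.

**Corollary 3(c).** Since $Q\ge0$, the support is closed under subsets. For $y\in\Omega$, let $Q^y$ be the Schur complement of the block indexed by $y$. Then $0\le Q^y\le bI$. For $i\notin y$ and available $j$,
$$\lambda_i(y)=Q^y_{ii},\qquad\nabla_j\lambda_i(y)=-(Q^y_{ij})^2/Q^y_{jj}.$$
Thus $\lambda_i$ is decreasing, and the sum in (A2) equals $((Q^y)^2)_{jj}/Q^y_{jj}\le b$.

Under $\mu_{r,y}$, the set $X\setminus y$ is determinantal with kernel $P=rQ^y(I+rQ^y)^{-1}$. This kernel satisfies $rQ^y/(1+b)\le P\le I$. Hence $\lambda_j^r(y)=P_{jj}/r\ge\lambda_j(y)/(1+b)$, which gives (A1). The sum in (A3) equals $\sum_{i\ne j}P_{ij}^2/P_{jj}\le1$. Theorem 2 applies with $L=1+b$. ∎

**Corollary 4.** Given $X$, the coefficients in $\mathcal G_p$ are independent, centered and bounded by $1$. Their first absolute moments equal $2tq_i(1-q_i)$, and so bound their $p$-th absolute moments. Symmetrization and the type inequality give
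$$\mathcal G_p(f)\le2T_p\Big(\sum_i\mathbb E\big[q_i(1-q_i)\|d_if(X)\|^p\big]\Big)^{1/p}\int_0^1(2t)^{1/p}\,\frac{dt}t.$$
Since $2p\,2^{1/p}\le6$, the first claim follows.

The $\mu$-average distortion of $f$ is its Lipschitz constant after scaling so that $\mathbb E\|f(X)-f(X')\|$ equals the mean Hamming distance between independent samples $X,X'$. That mean distance is $2w$, where $w=\sum_i\operatorname{Var}X_i$. The first claim and (14) give
$$2w\le2\|f(X)-\mathbb Ef(X)\|_p\le12K(\mu)T_p\operatorname{Lip}(f)\,w^{1/p},$$
which is the second claim. ∎
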